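\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title{Finite Measure of the Singular Set in a Fractional Plasma Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider solutions of
\[
(-\Delta)^s\psi=\lambda(\psi-\gamma)_+
\]
that vanish on the boundary of a bounded domain in $\R^n$. For all $n\ge2$ and $0<s<1$ we prove that the singular set of the free boundary $\partial\{\psi<\gamma\}$ is rectifiable and has finite $(n-2)$-dimensional Minkowski content. Its $\cH^{n-2}$ measure can be positive. In the plane the singular set is finite and the plasma has finitely many components.
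\end{abstract}

\maketitle

\section{Introduction}

In the simplest model of a confined plasma at equilibrium, a function $u$ solves $-\Delta u=\lambda u_+$ and the plasma fills $\{u>0\}$. The existence theory goes back to \cite{t75,t77,bb80}, and the study of the free boundary to \cite{ks78}. Allen \cite{A} introduced the fractional version
\begin{equation}\label{e:p}
(-\Delta)^s\psi=\lambda(\psi-\gamma)_+\ \text{ in }\Omega,\qquad \psi=0\ \text{ on }\partial\Omega .
\end{equation}
Here $\Omega\subset\R^n$ is a smooth bounded domain, $\lambda,\gamma>0$, and $(-\Delta)^s$ is the spectral power of the Dirichlet Laplacian. Ground states in the whole space were later studied in \cite{chan}. With $u=\psi-\gamma$, put
\[
\Gamma_u=\{u=0\},\qquad \Sigma_u=\{u=0,\ \nabla u=0\},\qquad S_u=\Sigma_u\cap\partial\{u<0\}.
\]
Theorem 7.1 of \cite{A} states that the singular set $S_u$ satisfies $\cH^\tau(S_u)=0$ for every $\tau>n-2$.

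Our main result, Theorem \ref{t:main}, reaches the critical exponent. For every solution of \eqref{e:p} the set $S_u$ is $(n-2)$-rectifiable, and
\begin{equation}\label{e:goal}
\big|\{x:\dist(x,S_u)<t\}\big|\le Ct^2\quad(0<t\le1),\qquad\text{so that}\qquad \cH^{n-2}(S_u)<\infty .
\end{equation}
The same holds for the larger set $\Sigma_u$, once we remove finitely many components of $\Gamma_u$ that are analytic hypersurfaces with plasma on both sides. For $n=2$ the free boundary is a finite graph. Like the theorem of \cite{A}, ours applies locally to all solutions whose extension is nonincreasing in the extra variable.

The result is optimal. For all $n\ge2$ and $s$ we construct solutions of \eqref{e:p} with $\cH^{n-2}(S_u)>0$, and we show that the local statement is false without the monotonicity. We also construct solutions of \eqref{e:p} with $\partial\{u<0\}\ne\partial\{u>0\}$, a possibility raised in \cite[Section 5]{A}. The exceptional hypersurfaces do occur for local solutions. We do not decide whether they occur for \eqref{e:p}; they never meet $S_u$.

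The difficulty lies at points where $u$ looks like $x_n^2$. The known stratifications for $s$-harmonic functions \cite{STT}, and for the equation with the opposite sign \cite{DO}, only place such points in manifolds of dimension $n-1$. The dimension reduction in \cite[Lemma 7.2]{A} uses that $S_u$ passes into the singular set of a blow-up. This fails at a cusp, and cusps exist (Proposition \ref{p:local}), so we do not rely on that argument.

Instead we study $h(x')=\min_{x_n}u(x',x_n)$, which measures the gap between two sheets of the free boundary. We prove that $h$ has the strong unique continuation property, and then estimate the size of its zero set. Unique continuation for a gap was used in \cite{FSV}, by other methods, to bound the dimension of a branching set in the one-phase problem. Our proof uses an almost holomorphic extension in the spirit of Dyn'kin \cite{D}. The covering argument follows the idea of Naber and Valtorta \cite{NV} of refining a cover until the degree drops.

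\subsection{Outline}
In Section \ref{s:fl} we write a solution as an analytic function plus a potential of its negative part. In Section \ref{s:reg} we show that solutions are quadratic at singular points and convex in one direction. In Section \ref{s:uc} we prove unique continuation for $h$. In Section \ref{s:zero} we estimate zero sets of almost analytic functions. In Section \ref{s:sing} we prove the main theorem, and in Section \ref{s:ex} we give the examples.

\subsection{Notation}
Throughout, $0<s<1$, $a=1-2s$, and $n\ge2$ unless stated otherwise. We fix an irrational $\alpha$ with $0<\alpha<\min\{2s,1/2\}$.

- We write $x=(x',x_n)\in\R^{n-1}\times\R$ and $f=f_+-f_-$.

- $B_r(x)$ is a real ball and $\B_r(x)$ a complex ball. For $x\in\C^n$, $x\cdot x=\sum x_i^2$.

- A function is \emph{flat} at $0$ if it is $O(|x|^m)$ for every $m$.

- $\cN(E,t)$ is the least number of sets of diameter at most $t$ that cover $E$.

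- A set is \emph{$m$-rectifiable} if it is covered by countably many Lipschitz images of subsets of $\R^m$.

\section{Fractional Laplacian}\label{s:fl}

Let $\Omega$ be open and connected. By a \emph{solution} we mean a weak solution $U\not\equiv0$, with locally finite weighted energy in $\Omega\times[0,y_0)$, of
\begin{equation}\label{e:ext}
\operatorname{div}(y^a\nabla U)=0,\qquad -\lim_{y\to0}y^aU_y=\lambda u_+,\qquad u:=U(\cdot,0).
\end{equation}
It is \emph{monotone} if $U_y\le0$. The sets $\Gamma_u,\Sigma_u,S_u\subset\Omega$ are defined as above.

Problem \eqref{e:p} means that $\psi\in L^2(\Omega)$ and $\psi=\lambda G(\psi-\gamma)_+$, where
\[
G=\frac1{\Gamma(s)}\int_0^\infty t^{s-1}e^{t\Delta}\,dt
\]
and $e^{t\Delta}$ is the Dirichlet heat semigroup. The kernel of $G$ is positive and at most $C|x-z|^{2s-n}$, and $G:L^\infty(\Omega)\to C_0(\Omega)$ is compact. By iteration $\psi\in C_0(\Omega)$, so $\Gamma_u$ is compact. The extension of $\psi$ from \cite{cs07,st10}, minus $\gamma$, is a monotone solution, with $\lambda$ multiplied by a positive constant \cite[Section 2]{A}.

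We use two known facts. First, the trace $u$ of a solution is $C^1$ \cite[Theorem 4.2]{A}. Second, an $a$-harmonic function, meaning a solution of $\operatorname{div}(|y|^a\nabla V)=0$, that is even in $y$ is smooth and is real analytic in $x$ (see \cite{a13}, and also \cite[Corollary 2.5]{CSS} and \cite[Section 2]{STT}).

Let $\Phi(x,y)=c_{n,s}(|x|^2+y^2)^{s-n/2}$ be the $a$-harmonic function with $-y^a\Phi_y\to\delta_0$ as $y\to0$. Fix a ball $B\Subset\Omega$. Then near $B\times\{0\}$
\begin{equation}\label{e:Phi}
U=V+\lambda\,\Phi(\cdot,y)*(u_+1_B),
\end{equation}
where $V$ has zero Neumann data and so extends to an even $a$-harmonic function. The next lemma replaces $u_+$ by $u_-$, which is much smaller at the points that concern us.

\begin{lemma}\label{l:rep}
There are kernels $J,K\ge0$ and real analytic functions $A_0,A$ in $B$ such that
\begin{equation}\label{e:rep}
u=A_0+J*(u_+1_B)=A+K*(u_-1_B)\quad\text{in }B.
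\end{equation}
Both kernels extend holomorphically to $\{x\in\C^n: x\cdot x\notin(-\infty,0]\}$, and on bounded parts of this set
\begin{equation}\label{e:ker}
|J(x)|+|K(x)|\le C|x\cdot x|^{s-n/2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Theta_t(x)=(4\pi t)^{-n/2}e^{-x\cdot x/4t}$ and $e_m(t)=\Lambda^mt^{ms-1}/\Gamma(ms)$. Choose $\Lambda>0$ so that $\lambda\Phi(\cdot,0)=\int_0^\infty e_1\Theta_t\,dt$. Put $e_*=\sum_{m\ge1}e_m$ and
\[
J=\int_0^1e_1(t)\Theta_t\,dt,\qquad K=\int_0^1e_*(t)\Theta_t\,dt .
\]
These are functions of $q=x\cdot x$. For $|\varphi|<\pi$, replace the path $[0,1]$ by the segment $[0,e^{i\varphi}]$ followed by the unit arc back to $1$. By Cauchy's theorem this continues $J$ and $K$ to $|\arg q-\varphi|<\pi/2$. Taking $\varphi=\arg q$ bounds them by
\[
C\int_0^1t^{s-1-n/2}e^{-|q|/4t}\,dt+Ce^{|q|/4},
\]
which gives \eqref{e:ker} because $s<n/2$.

The first formula in \eqref{e:rep} follows from \eqref{e:Phi}, since $\int_1^\infty e_1\Theta_t\,dt$ is entire. The convolution of $e_m$ and $e_1$ on $(0,\infty)$ is $e_{m+1}$. Hence $J+K*J=K+E$, where $E=\int_1^2\tilde e(t)\Theta_t\,dt$ with $\tilde e\in L^1$, so $E$ is entire. The function $b=u1_B-J*(u_+1_B)$ is in $L^1(\R^n)$ and is analytic in $B$, and
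\[
b+K*b=u1_B-K*(u_-1_B)-E*(u_+1_B).
\]
It remains to see that $K*b$ is analytic in $B$. Near a given point take the usual cutoffs $\chi_m$, equal to $1$ on a fixed ball and supported in a fixed compact subset of $B$, with $|\partial^\nu\chi_m|\le(Cm)^{|\nu|}$ for $|\nu|\le m$ \cite[Theorem 1.4.2]{H}. For $|\nu|=m$ both terms of
\[
\partial^\nu(K*b)=K*\partial^\nu(\chi_mb)+(\partial^\nu K)*((1-\chi_m)b)
\]
are at most $C^{m+1}m^m$ on a smaller ball.
\end{proof}

We also need the classical device of subtracting a Taylor polynomial from the kernel \cite{Bers}. We identify $z\in\R^n$ with $(z,0)$ and write $X=(x,y)$.

\begin{lemma}\label{l:taylor}
Let $F$ be supported in a fixed bounded subset of $\R^n$, with $|F(z)|\le|z|^\beta$, where $\beta\ge0$ and $m<\beta+\alpha<m+1$. Then
\[
\mathcal R_mF(X):=\int\Big(\Phi(X-z)-\sum_{|\nu|\le m}\frac{X^\nu}{\nu!}\partial^\nu\Phi(-z)\Big)F(z)\,dz
\]
satisfies $|\mathcal R_mF(X)|\le C|X|^{\beta+\alpha}$ for $|X|\le1$. The subtracted polynomial is even in $y$ and $a$-harmonic. The same estimate holds on $\R^n$ with $J$ or $K$ in place of $\Phi$.
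\end{lemma}

\begin{proof}
The derivatives of order $j$ of each kernel are $O(|X|^{\alpha-n-j})$ on bounded sets. On $|z|\le2|X|$ we estimate the terms separately. On $|z|>2|X|$ the bracket is at most $C|X|^{m+1}|z|^{\alpha-n-m-1}$. Finally, the Taylor polynomials of an even $a$-harmonic function are even and $a$-harmonic.
\end{proof}

\section{Regularity at Singular Points}\label{s:reg}

In this section and the next, $U$ is a monotone solution. The positivity in the first proposition comes from a Hopf argument, as in \cite[Proposition 5.2]{A} for $s>1/2$.

\begin{proposition}\label{p:quad}
For each $x_0\in\Sigma_u$ there is a quadratic form $p_{x_0}$ with $\Delta p_{x_0}>0$ such that, locally uniformly in $x_0$,
\begin{equation}\label{e:quad}
|u(x)-p_{x_0}(x-x_0)|\le C|x-x_0|^{2+\alpha}.
\end{equation}
The map $x_0\mapsto p_{x_0}$ is continuous. Near $x_0$ the set $\Sigma_u$ is a Lipschitz graph over a subset of $\ker D^2p_{x_0}$.
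\end{proposition}

\begin{proof}
Take $x_0=0$. Suppose $|u|\le C|x|^\beta$, as is true for $\beta=1$. By \eqref{e:Phi} and Lemma \ref{l:taylor}, $U$ is an even $a$-harmonic polynomial plus $O(|X|^{\beta+\alpha})$. Since $0\in\Sigma_u$, we get $|u|\le C|x|^{\min\{2,\beta+\alpha\}}$. After finitely many steps $\beta=2$, and one more step gives
\[
U(x,y)=p_0(x)-\frac{\Delta p_0}{2(1+a)}\,y^2+O(|X|^{2+\alpha}).
\]

The function $w=-U_y/y\ge0$ solves $\Delta w+(2+a)w_y/y=0$. If $w\equiv0$, then $u$ is harmonic and nonpositive and vanishes at $0$, which forces $U\equiv0$. So $w>0$. The function $y^{-1-a}$ solves the same equation, and $\varphi=r^2+ny^2-|x|^2$ is a subsolution. Fix a small $r$, and $c>0$ with $w\ge c\varphi$ on $\{y=r\}$. The maximum principle gives $w+\eps y^{-1-a}\ge c\varphi$ in $\{\varphi>0,\ 0<y<r\}$ for every $\eps>0$. Thus $U(0,y)\le-cr^2y^2/2$, and $\Delta p_0>0$.

For $x,z\in\Sigma_u$, comparing the two expansions on $B_{|x-z|}(z)$ gives
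\[
|D^2p_x-D^2p_z|\le C|x-z|^\alpha,\qquad |D^2p_x\,(z-x)|\le C|x-z|^{1+\alpha}.
\]
So $|D^2p_0\,(z-x)|=o(|z-x|)$ as $x,z\to0$ in $\Sigma_u$, which is the graph property.
\end{proof}

For $s\le1/2$ we cannot use continuity of $D^2u$. The convexity of $t\mapsto t_+$ gives a one-sided substitute.

\begin{lemma}\label{l:convex}
Let $x_0\in\Sigma_u$, $|e|=1$ and $\eps>0$. Then $\partial_{ee}u\ge\partial_{ee}p_{x_0}-\eps$ near $x_0$ in the sense of distributions.
\end{lemma}

\begin{proof}
Let $J_r=J\chi(\cdot/r)$, where $\chi\in C_c^\infty(B_1)$, $0\le\chi\le1$, and $\chi=1$ on $B_{1/2}$. The function $u_r=A_0+(J-J_r)*(u_+1_B)$ is smooth, and $|D^2u_r|\le Cr^{-2}$ near $x_0$. Write $\delta_\tau f(x)=f(x+\tau)+f(x-\tau)-2f(x)$. Since $\delta_\tau(u_+)\ge-(\delta_\tau u)_-$ and $J_r\ge0$,
\begin{equation}\label{e:second}
\delta_\tau u(x)\ge\delta_\tau u_r(x)-Cr^{2s}\sup_{B_r(x)}(\delta_\tau u)_- .
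\end{equation}
Let $R$ be small, $|\tau|\le R$, $d(x)=R-|x-x_0|$ and $m=\sup_{B_R(x_0)}d^2(\delta_\tau u)_-$. Taking $r=d(x)/2$ gives $m\le C|\tau|^2+CR^{2s}m$, so $m\le C|\tau|^2$. Now \eqref{e:second} gives $\partial_{ee}u\ge\partial_{ee}u_r-Cr^{2s}$ in $B_{R/4}(x_0)$ for all $r\le R/4$. By Lemma \ref{l:taylor},
\[
|D^2p_{x_0}-D^2u_r(x_0)|\le\int|D^2J_r(x_0-z)|\,u_+(z)\,dz\le Cr^{2s}.
\]
We fix a small $r$ and use the continuity of $D^2u_r$.
\end{proof}

Next we remove the sources near a point. For $x_0$ in a compact subset of $B$ and small $r$, put
\[
A_{x_0,r}(x)=A(x)+\int_{B\setminus B_r(x_0)}K(x-z)u_-(z)\,dz .
\]

\begin{lemma}\label{l:trunc}
The functions $A_{x_0,r}$ are holomorphic and uniformly bounded in $\B_{r/4}(x_0)$, and
\begin{equation}\label{e:trunc}
\sup_{B_{r/4}(x_0)}|u-A_{x_0,r}|+\sup_{\B_{r/8}(x_0)}|A_{x_0,r}-A_{x_0,r/2}|\le Cr^{\alpha}\sup_{B_r(x_0)}u_- .
\end{equation}
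If $x_0\in\Sigma_u$, then $|A_{x_0,r}-p_{x_0}(\cdot-x_0)|\le Cr^{2+\alpha}$ in $\B_{r/4}(x_0)$.
\end{lemma}

\begin{proof}
Take $x_0=0$. For complex $x$ with $|x|\le|z|/3$ we have $\Re\,(x-z)\cdot(x-z)\ge2|z|^2/9$. So $|D^jK(x-z)|\le C_j|z|^{\alpha-n-j}$ for $|x|\le|z|/4$. With \eqref{e:ker} this proves the first two claims. If $0\in\Sigma_u$, then $u_-\le C|z|^2$, so $|D^3A_{0,r}|\le Cr^{\alpha-1}$. By Lemma \ref{l:taylor}, for $j\le2$,
\[
|D^j(p_0-A_{0,r})(0)|\le\int_{B_r}|D^jK(-z)|\,u_-(z)\,dz\le Cr^{2+\alpha-j}.\qedhere
\]
\end{proof}

We now define the gap function. Given a point of $\Sigma_u$, we translate it to the origin, rotate, and multiply $U$ by a positive constant so that
\[
p_0(x)=x_n^2+p'(x').
\]
By Lemma \ref{l:convex}, $\partial_{nn}u\ge1$ in some ball $B_{2r_*}$. For small $x'$ put
\[
h(x')=\min_{|x_n|\le r_*}u(x',x_n).
\]
By \eqref{e:quad}, $u(x',\pm|x'|)>u(x',0)$ for small $x'\neq0$. So the minimum is attained at a single point $g(x')$ with $|g(x')|\le|x'|$, and $h=p'+O(|x'|^{2+\alpha})$. Also $u(x)\ge h(x')+\frac12(x_n-g(x'))^2$. Hence, near the origin,
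\begin{equation}\label{e:thin}
u_-(x)\le|h(x')|,\qquad \big|\{x_n:u(x',x_n)<0\}\big|\le3|h(x')|^{1/2},
\end{equation}
and $h(x')=0$ whenever $x\in\Sigma_u$.

\section{Unique Continuation}\label{s:uc}

This section is devoted to the following result.

\begin{theorem}\label{t:uc}
If $h$ is flat at the origin, then $h\equiv0$ near the origin.
\end{theorem}

By \eqref{e:thin}, the nonanalytic part of $u$ is superlinear in $h$. We use this to extend $h$ from each line into the complex plane with a superlinear bound on $\bar\partial$.

Put $\kappa=1+s/n<3/2$. Fix $\vartheta\in(1/2,1)$ with $\kappa\vartheta^2>1$, and an integer $N\ge n+2$ with
\[
N(3/2-\kappa)\ge n+1,\qquad N(\kappa\vartheta^2-1)\ge1 .
\]
In this section $c$ and $C$ depend only on $n$ and $s$, and $\eps,\delta_0>0$ are small constants that will also depend only on $n$ and $s$.

Flatness forces $p_0=x_n^2$. We replace $u,h,K$ by $r^{-2}u(r\,\cdot)$, $r^{-2}h(r\,\cdot)$, $r^nK(r\,\cdot)$, and we put $A_*=r^{-2}A_{0,16r}(r\,\cdot)$. In the new variables let $f=u_-1_{B_{16}}$ and $\mu(t)=\max_{|x'|\le t}|h(x')|$. For small $r$, \eqref{e:thin} holds in $B_{16}$, and
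\begin{equation}\label{e:setup}
\begin{gathered}
u=A_*+K*f\ \text{ in }B_4,\qquad |A_*-x_n^2|\le\eps\ \text{ in }\B_4,\\
|K(x)|\le\eps|x\cdot x|^{s-n/2}\ \text{ for }|x|\le30,\qquad \mu(t)\le(\delta_0t/16)^N\ \text{ for }t\le16 .
\end{gathered}
\end{equation}

\begin{lemma}\label{l:improve}
Let $1/2\le R\le1$ and $0<\delta\le\delta_0$, and assume
\begin{equation}\label{e:P}
\mu(t)\le\big((t-R)_++\delta\big)^N\quad\text{for }0\le t\le16 .
\end{equation}
Then $\mu(Re^{-\tau})\le(\cosh\tau)^{-m}$ for all $\tau\ge0$ and all integers $N\le m\le\delta^{-2}$.
\end{lemma}

\begin{proof}
\emph{Step 1: a lens.} Let
\[
b(\zeta)=\frac{2R\zeta}{R^2+\zeta^2},\qquad D=\{\zeta\in\C:|\zeta|<(1-\delta)R,\ |b(\zeta)|<1\}.
\]
For $\zeta=Re^{-\tau+i\theta}$ we have
\begin{equation}\label{e:b}
|b(\zeta)|^{-2}=\cosh^2\tau-\sin^2\theta .
\end{equation}
So $D$ contains $[0,(1-\delta)R)$. On $\overline D\setminus\{0\}$ we have $\tau\ge\delta$ and $|\sin\theta|\le\min\{1,\sinh\tau\}\le2\tau$. On this set define
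\[
\rho=Re^{-\vartheta\tau},\qquad \ell=\rho-|\zeta|\ge(1-\vartheta)\tau|\zeta| .
\]
Then $|\Im\zeta|\le C\ell$. Since $\rho^2\le|\zeta|$, also $|\nabla\rho|\le\rho/|\zeta|\le1/\ell$. Moreover
\begin{equation}\label{e:star}
\mu(t)\le C(t-|\zeta|)^N\quad\text{for }\rho\le t\le16 .
\end{equation}
Indeed, if $\tau\ge1$, then $t-|\zeta|\ge ct$ and we use \eqref{e:setup}. If $\tau\le1$, then $t-|\zeta|\ge(t-R)_++c\delta$ and we use \eqref{e:P}.

\emph{Step 2: complex lines.} Fix a unit vector $\omega\in\R^{n-1}$. Let $\xi,w\in\C$ and $z\in\R^n$ satisfy
\[
d:=|z'|-|\xi|-|\Im w|>0 .
\]
If $\varphi$ is the angle between $\omega$ and $z'$, then
\[
(\xi\omega-z')\cdot(\xi\omega-z')=(|z'|-\xi e^{i\varphi})(|z'|-\xi e^{-i\varphi}).
\]
Any $q_1,q_2$ in the right half plane satisfy $\Re\sqrt{q_1q_2}\ge(\Re q_1\Re q_2)^{1/2}$. So this product has a square root $q$ with $\Re q\ge|z'|-|\xi|$. For $x=(\xi\omega,w)$ we get
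\[
(x-z)\cdot(x-z)=\big(q+i(w-z_n)\big)\big(q-i(w-z_n)\big),
\]
and both factors have real part at least $d$. Thus $K(x-z)$ is holomorphic in $(\xi,w)$ where $d>0$, and $|K(x-z)|\le C\eps d^{-n}$ if $|x-z|\le30$. Define
\[
F(\xi,w,\sigma)=A_*(\xi\omega,w)+\int_{|z'|>\sigma}K\big((\xi\omega,w)-z\big)f(z)\,dz
\]
for $|\xi|+|\Im w|<\sigma<2$ and $|w|<2$. This function is holomorphic in $(\xi,w)$, is $C^1$ in $\sigma$, and is real for real arguments.

\emph{Step 3: the extension.} Fix $\zeta\in\overline D\setminus\{0\}$, and let $Q$ be the rectangle $|\Re w|\le1$, $|\Im w|\le\ell/2$. If $|\xi|\le|\zeta|$, $w\in Q$ and $|z'|\ge\rho$, then $d\ge(|z'|-|\zeta|)/2$, so $f(z)\le Cd^N$ by \eqref{e:star}. By Cauchy's estimates the derivatives of the kernel up to order two are at most $C\eps d^{-n-2}$. Hence $F(\xi,w,\rho)-w^2$ and its $(\xi,w)$-derivatives up to order two are at most $C\eps$ on $\{|\xi|\le|\zeta|\}\times Q$.

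Consider $T(w)=w-\frac12F_w(\zeta,w,\rho)$ on $Q$. We have $|T|+|T'|\le C\eps$. Comparison with the real point $(\Re\zeta,\Re w)$ gives
\[
|\Im T(w)|\le C\eps(|\Im\zeta|+|\Im w|)\le C\eps\ell .
\]
So for small $\eps$, $T$ is a contraction of $Q$ into its interior. Its fixed point $w(\zeta)$ is a $C^1$ function of $\zeta$ by the implicit function theorem. Put
\[
H(\zeta)=F\big(\zeta,w(\zeta),\rho(\zeta)\big).
\]
Then $|H|\le C\eps$. Since $F_w=0$ at the fixed point, $\bar\partial H=F_\sigma\,\bar\partial\rho$. The derivative $F_\sigma$ is an integral over the cylinder $|z'|=\rho$, so \eqref{e:thin} and \eqref{e:star} give
\begin{equation}\label{e:dbar}
|\bar\partial H|\le C\eps\,\ell^{-n-1}\mu(\rho)^{3/2}\le C\eps\,\mu(\rho)^\kappa .
\end{equation}

For real $\zeta=t>0$, the numbers $H(t)$ and $h(t\omega)$ are the minima over $[-1,1]$ of $F(t,\cdot,\rho)$ and $u(t\omega,\cdot)$. These two functions differ by the potential of $f1_{\{|z'|\le\rho\}}$. That density is at most $\mu(\rho)$ and vanishes outside a set $E$ of measure at most $C\mu(\rho)^{1/2}$. Since $\int_E|x-z|^{2s-n}dz\le C|E|^{2s/n}$,
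\begin{equation}\label{e:real}
|H(t)-h(t\omega)|\le C\eps\,\mu(\rho)^\kappa .
\end{equation}

We claim that $H$ is flat at $0$. Since $\mu$ is flat, $H_j=H/\zeta^j$ has bounded $\bar\partial$ by \eqref{e:dbar}, and it tends to $0$ along the positive axis by \eqref{e:real}. Suppose $H_j=O(|\zeta|^{-1/2})$, as holds for $j=0$. Then $H_j$ minus the Cauchy transform of $\bar\partial H_j$ has a removable singularity. So $H_j$ is $C^{1/2}$ near $0$ and vanishes at $0$. Hence $H_{j+1}=O(|\zeta|^{-1/2})$, and the claim follows.

\emph{Step 4: induction on $m$.} The case $m=N$ follows from \eqref{e:setup}. Assume the conclusion for some $m\ge N$ with $m+1\le\delta^{-2}$. Concavity of $\tanh$ gives $\log\cosh\vartheta\tau\ge\vartheta^2\log\cosh\tau$. Therefore
\[
\mu(\rho)^\kappa\le(\cosh\tau)^{-m\kappa\vartheta^2}\le(\cosh\tau)^{-m-1}\le|b(\zeta)|^{m+1}.
\]
So $\tilde H=H/b^{m+1}$ is continuous on $\overline D$ and satisfies $|\bar\partial\tilde H|\le C\eps$. On $\partial D$, either $|b|=1$, or $\tau\le2\delta$ and $|b|^{-m-1}\le(\cosh2\delta)^{1/\delta^2}\le e^2$. Thus $|\tilde H|\le C\eps$ on $\partial D$. The maximum principle, applied to $\tilde H$ minus the Cauchy transform of $\bar\partial\tilde H$, gives $|\tilde H|\le C\eps$ on $\overline D$. By \eqref{e:b} and \eqref{e:real},
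\[
|h(Re^{-\tau}\omega)|\le C\eps(\cosh\tau)^{-m-1}\quad\text{if }e^{-\tau}\le1-\delta .
\]
Here $C$ does not depend on $m,\delta,R$ or $\omega$, so we may fix $\eps$ with $C\eps\le1$. If $e^{-\tau}>1-\delta$, then $\mu(Re^{-\tau})\le\delta^N\le e^{-2}\le(\cosh\tau)^{-m-1}$. This completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:uc}]
Suppose \eqref{e:P} holds for $(R,\delta)$. If $\delta_0$ is small, Lemma \ref{l:improve} with $m=\lfloor\delta^{-2}\rfloor$ and $\tau=\sqrt\delta$ gives
\[
\mu(R-\sqrt\delta)\le e^{-c/\delta}\le(\delta/2)^N .
\]
For $t\ge R-\sqrt\delta$ we have $(t-R)_++\delta\le t-R+2\sqrt\delta$. So \eqref{e:P} holds for $(R-2\sqrt\delta,\delta/2)$. By \eqref{e:setup} we can start from $(1,\delta_0)$. If $\sum_{j\ge0}2(2^{-j}\delta_0)^{1/2}\le1/2$, the radii stay above $1/2$, and we conclude that $\mu(1/2)=0$.
\end{proof}

\section{Size of Zero Sets}\label{s:zero}

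This section does not use the equation. Let $v$ be bounded and continuous in $B_{2r_0}\subset\R^d$, $d\ge1$. Let $0\in Z\subset B_{r_0}\cap\{v=0\}$, and put $M(x,r)=\sup_{B_r(x)}|v|$. We say that $v$ is \emph{almost analytic along $Z$} if there are $c_0\in(0,1)$ and $C_0$ with the following property. For $x\in Z$ and $0<r\le r_0$ there is a holomorphic function $V_{x,r}$ in $\B_{2c_0r}(x)$, real at real points, such that $|V_{x,r}|\le C_0$ and
\begin{equation}\label{e:aa}
\sup_{B_{c_0r}(x)}|v-V_{x,r}|+\sup_{\B_{c_0r}(x)}|V_{x,r}-V_{x,r/2}|\le C_0r^\alpha M(x,r).
\end{equation}

\begin{proposition}\label{p:zero}
Let $v$ be almost analytic along $Z$ and not flat at $0$.
\begin{enumerate}
\item[(i)] There is a nonzero homogeneous polynomial $P$ with $v=P+o(|x|^{\deg P})$.
\item[(ii)] For some $r_1>0$ the set $Z\cap B_{r_1}$ is $(d-1)$-rectifiable, and $\cN(Z\cap B_{r_1},t)\le Ct^{1-d}$ for $0<t\le1$.
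\end{enumerate}
\end{proposition}

\begin{proof}[Proof of (i)]
Suppose $M(0,r)\le Cr^\beta$, where $\beta$ is an integer multiple of $\alpha$. This holds for $\beta=0$. Let $m=\lfloor\beta+\alpha\rfloor$ and $\rho_i=2^{-i}r_0$. Let $P$ be the sum of the Taylor polynomials of degree $m$ at $0$ of $V_{0,r_0}$ and of all the differences $V_{0,\rho_{i+1}}-V_{0,\rho_i}$. By Cauchy's estimates this sum converges, and for small $x$
\[
|v(x)-P(x)|\le C\sum_i\rho_i^{\beta+\alpha}\min\big\{(|x|/\rho_i)^m,(|x|/\rho_i)^{m+1}\big\}\le C|x|^{\beta+\alpha}.
\]
If $P\ne0$, we take its lowest homogeneous part. Otherwise we repeat with $\beta+\alpha$. The process stops because $v$ is not flat.
\end{proof}

Part (ii) follows from the next two lemmas.

\begin{lemma}\label{l:poly}
Under the hypotheses of Proposition \ref{p:zero} there are $k,C_1$ and $r_1>0$ with the following property. For $x\in Z\cap B_{r_1}$ and $0<r\le r_1$ there is a polynomial $P_{x,r}$ of degree at most $k$ such that
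\begin{equation}\label{e:poly}
\sup_{B_r(x)}|v-P_{x,r}|\le C_1r^\alpha M(x,r),\qquad M(x,r)>0 .
\end{equation}
\end{lemma}

\begin{proof}
Choose $k$ so that $r^{-\beta}M(0,r)$ is unbounded, where $\beta=k+1/2$. Put
\[
S(x,r)=\max\Big\{1,\ \max_{r\le\rho\le r_0}\rho^{-\beta}M(x,\rho)\Big\}.
\]
For small $r$ let $\rho_i=2^{i+1}r/c_0$, and let $I$ be the last index with $\rho_I\le r_0$. Let $P_{x,r}$ be the Taylor polynomial of degree $k$ at $x$ of
\[
V_{x,\rho_0}=V_{x,\rho_I}+\sum_{i=1}^I(V_{x,\rho_{i-1}}-V_{x,\rho_i}).
\]
Since $\beta+\alpha<k+1$, Cauchy's estimates give
\begin{equation}\label{e:S}
\sup_{B_r(x)}|v-P_{x,r}|\le Cr^{k+1}+C\sum_{i=0}^I\Big(\frac r{\rho_i}\Big)^{k+1}\rho_i^\alpha M(x,\rho_i)\le C_2r^{\alpha+\beta}S(x,r).
\end{equation}

It remains to prove $r^\beta S(x,r)\le CM(x,r)$. Fix $\theta\in(0,1)$ such that $\sup_{B_\theta}|P|\ge4\theta^\beta\sup_{B_1}|P|$ for all $P$ of degree at most $k$. Then fix a small $r_2$ with $C_2r_2^\alpha\le\theta^\beta/2$. We have $M(x,2r_1)\ge M(0,r_1)$ for $|x|<r_1$. So we can choose $r_1\le r_2/2$ such that $S(x,r_1)>1+r_2^{-\beta}\sup|v|$ for all such $x$.

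For $r\le r_1$ we then have $S(x,r)=R^{-\beta}M(x,R)$ for some $R\in[r,r_2]$. By \eqref{e:S} at scale $R$,
\[
M(x,\theta R)\ge\big(4\theta^\beta\cdot\tfrac12-\tfrac12\theta^\beta\big)M(x,R)>\theta^\beta M(x,R).
\]
As $R$ is a maximum point, this forces $\theta R<r$. Hence $M(x,r)\ge M(x,\theta R)\ge\theta^\beta r^\beta S(x,r)$.
\end{proof}

\begin{lemma}\label{l:cover}
Let $Z\subset\{v=0\}$ be bounded, and suppose \eqref{e:poly} holds for all $x\in Z$ and $0<r\le r_1$. Then $Z$ is $(d-1)$-rectifiable, and $\cN(Z,t)\le Ct^{1-d}$ for $0<t\le1$.
\end{lemma}

\begin{proof}
Say that $x\in Z$ has \emph{type $(j,\kappa)$ at scale $r$} if
\[
\sum_{i\le j}r^i|D^iP_{x,r}(x)|\ge\kappa M(x,r).
\]
At small scales every point has type $(k,c)$, with $c=c(d,k)>0$. So it suffices to prove the following statement for $0\le j\le k$.

\smallskip
$(I_j)$ \emph{For each $\kappa>0$ there are $R_0$ and $C$ with this property. Let $R\le R_0$, and let $E\subset Z$ have diameter at most $R$ and consist of points of type $(j,\kappa)$ at scale $R$. Then $E$ is $(d-1)$-rectifiable, and $\cN(E,t)\le C(R/t)^{d-1}$ for $0<t\le R$.}
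\smallskip

Since $v=0$ on $Z$, the set $E$ is empty if $j=0$ and $R_0$ is small. Assume $(I_{j-1})$.

\emph{Step 1: reduction.} By $(I_{j-1})$ we may discard the points of type $(j-1,\kappa/2)$. For the remaining $x\in E$, let $T_x$ be the homogeneous part of degree $j$ of $\xi\mapsto P_{x,R}(x+R\xi)/M(x,R)$. The $T_x$ lie in a compact set of nonzero polynomials that depends only on $\kappa,d,k$. To each $T$ in this set we assign below a number $\delta\in(0,1/100)$. By compactness we can split $E$ into a bounded number of pieces, and so assume that for one such $T$
\[
|T_x-T|\le\delta\ \text{ on }E,\qquad \diam E\le\delta R/2 .
\]
Fix $x_0\in E$ and rescale so that $R=1$ and $M(x_0,1)=1$. The constant in \eqref{e:poly} becomes a number $\eps\le C_1R_0^\alpha$. For $x\in E$ put
\[
e(x,r)=r^{-j}\sup_{B_r(x)}|v-T(\cdot-x)| .
\]
Let $r_x$ be the largest $r\in(0,\delta]$ with $e(x,r)\ge\eta$, or $0$ if there is none. Here $\eta\in(0,1)$ depends only on $T$ and is chosen next.

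\emph{Step 2: a cone condition.} The map $\xi\mapsto D^{j-1}T(\xi)$ is linear and nonzero. Let $Y$ be its kernel and $\Pi$ the orthogonal projection onto $Y$. Suppose that $x\ne z$ are in $E$ and $r=|x-z|\ge\max\{r_x,r_z\}$. Then $e(x,2r)$ and $e(z,2r)$ are less than $\eta$. So $|T(\cdot-x)-T(\cdot-z)|\le C\eta r^j$ in $B_r(z)$, and hence $|D^{j-1}T(z-x)|\le C\eta r$. For small $\eta$ we conclude that
\begin{equation}\label{e:cone}
|x-z|\le2|\Pi(x-z)|\quad\text{whenever }|x-z|\ge\max\{r_x,r_z\}.
\end{equation}
In particular $\{r_x=0\}$ is a Lipschitz graph over a subset of $Y$, and
\begin{equation}\label{e:alive}
\cN(\{r_x\le r\},r)\le Cr^{-\dim Y}\qquad(0<r\le1).
\end{equation}

\emph{Step 3: the degree drops.} Suppose that $x,z\in E$, $r_x>0$, $B_{r_x}(x)\subset B_r(z)$ and $r\le10r_x$. Suppose also that $z=x$ or $\dim Y=d-1$. We claim that $z$ has type $(j-1,\kappa')$ at scale $r$, for some $\kappa'=\kappa'(T)>0$.

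First, $e(z,r)\ge\eta'$ for some $\eta'>0$ that depends only on $T$ and $\eta$. This is clear if $z=x$. If $\dim Y=d-1$, then $T(\xi)=c(\omega\cdot\xi)^j$ for a unit vector $\omega$. From $v(x)=0$ we get $|\omega\cdot(x-z)|\le Ce(z,r)^{1/j}r$, and so
\[
\eta\le e(x,r_x)\le C\big(e(z,r)+e(z,r)^{1/j}\big).
\]

Next, $M(z,\rho)\le L\rho^j$ for $r\le\rho\le1/2$, where $L=C\delta^{-j}$. If $2\rho\le\delta$, this follows from $B_\rho(z)\subset B_{2\rho}(x)$ and $e(x,2\rho)<\eta$. Otherwise it follows from $M(z,\rho)\le1$. By \eqref{e:poly},
\[
\begin{aligned}
|D^iP_{z,\rho}(z)-D^iP_{z,2\rho}(z)|&\le CL\eps\rho^{\alpha+j-i}&&(r\le\rho\le1/4),\\
|D^iP_{z,\rho}(z)-D^iP_{x_0,1}(x_0)|&\le C(\eps+\delta)&&(1/4<\rho\le1/2).
\end{aligned}
\]
Summing over $\rho=r,2r,4r,\dots$ and using $r\le10\delta$, we find
\[
|D^jP_{z,r}(z)-D^jT|+\sum_{i>j}r^{i-j}|D^iP_{z,r}(z)|\le C(\delta+L\eps).
\]
Therefore
\[
\eta'\le e(z,r)\le C(\delta+L\eps)+C\sum_{i<j}r^{i-j}|D^iP_{z,r}(z)|,
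\]
with $C$ independent of $\delta$. We choose $\delta$, and then $R_0$, so that $C(\delta+L\eps)\le\eta'/2$. Since $M(z,r)\le Lr^j$, the claim holds with $\kappa'=\eta'/(2CL)$. We decrease $R_0$ so that $(I_{j-1})$ applies with $\kappa'$.

\emph{Step 4: counting.} By \eqref{e:alive} we only have to cover $\{r_x>t\}$.

Suppose $\dim Y\le d-2$. For $r=2t,4t,\dots$ with $r\le2\delta$, we use \eqref{e:alive} to split $\{r/2<r_x\le r\}$ into at most $Cr^{2-d}$ sets of diameter at most $r$. By Step 3, $(I_{j-1})$ applies to each of them at scale $r$. The total count is at most
\[
C\sum_rr^{2-d}(r/t)^{d-1}\le Ct^{1-d}.
\]

Suppose $\dim Y=d-1$. By Vitali's lemma there are disjoint balls $B_{\rho_i}(x_i)$, with $\rho_i=r_{x_i}>t$, such that the balls $B_{5\rho_i}(x_i)$ cover $\{r_x>t\}$. By \eqref{e:cone}, the balls of $Y$ with centers $\Pi x_i$ and radii $\rho_i/2$ are disjoint. So $\sum\rho_i^{d-1}\le C$. By Step 3, $(I_{j-1})$ applies to $E\cap B_{5\rho_i}(x_i)$ at scale $10\rho_i$. The total count is at most $C\sum(\rho_i/t)^{d-1}\le Ct^{1-d}$.

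In both cases $(I_{j-1})$ also shows that $\{r_x>t\}$ is rectifiable for each $t>0$. With Step 2, this proves $(I_j)$.
\end{proof}

\section{The Singular Set}\label{s:sing}

Let $W_u$ be the set of points of $\Gamma_u$ that have a neighborhood in which $u\ge0$ and $\Gamma_u$ is a real analytic hypersurface. Clearly $W_u\subset\Sigma_u$ and
\[
S_u\subset\Sigma_u^*:=\Sigma_u\setminus W_u .
\]
We can now state the main theorem.

\begin{theorem}\label{t:main}
Let $n\ge2$ and $0<s<1$, and let $U$ be a monotone solution of \eqref{e:ext}. Then $W_u$ is open and closed in $\Gamma_u$, and $\Sigma_u^*$ is $(n-2)$-rectifiable. For each compact $E\subset\Omega$ there is $C=C(U,E)$ such that for $0<t\le1$
\[
\big|\{\dist(\cdot,\Sigma_u^*\cap E)<t\}\big|\le Ct^2,\qquad \big|\{\dist(\cdot,\Gamma_u\cap E)<t\}\big|\le Ct .
\]
If $u=\psi-\gamma$ and $\psi$ solves \eqref{e:p}, we may take $E=\Gamma_u$. In that case \eqref{e:goal} holds,
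\[
\cH^{n-2}(S_u)\le\cH^{n-2}(\Sigma_u^*)<\infty,\qquad \cH^{n-1}(\Gamma_u)<\infty,
\]
and $W_u$ is a finite, possibly empty, union of compact analytic hypersurfaces.
\end{theorem}

The following lemma connects the last two sections. We use the coordinates in which $h$ was defined.

\begin{lemma}\label{l:h}
Suppose $p_0=x_n^2$. For small $r_0$, the function $h$ is almost analytic along $Z=\{x':x\in\Sigma_u\cap B_{r_0}\}$.
\end{lemma}

\begin{proof}
Let $F$ be holomorphic in $\B_2$ with $|F-\xi_n^2|\le\eps$, where $\eps$ is small. By Rouch\'e's theorem, for $|\xi'|<1$ the function $F(\xi',\cdot)$ has exactly one critical point in the unit disc. The critical value $\mathcal VF(\xi')$ is holomorphic in $\xi'$. If $F$ is real at real points and $\xi'$ is real, it is the minimum of $F(\xi',\cdot)$ on $[-1,1]$. For two such functions, the derivative of $\mathcal V(F_0+t(F_1-F_0))$ in $t$ is the value of $F_1-F_0$ at the critical point. So
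\[
|\mathcal VF_1-\mathcal VF_0|\le\sup_{\B_2}|F_1-F_0| .
\]

Let $x\in\Sigma_u\cap B_{r_0}$ and $r\le r_0$. Evaluate $A_{x,r}$, $A_{x,r/2}$ and $u$ at $x+r\xi/16$ and multiply by $(16/r)^2$. By Proposition \ref{p:quad} and Lemma \ref{l:trunc}, for small $r_0$ the results are within $\eps$ of $\xi_n^2$, the first two in $\B_2$ and the third in $B_2$. Let $V_{x',r}$ be the critical value of $A_{x,r}$ in the last variable. It is holomorphic and bounded in $\B_{r/16}(x')$. By convexity, for $z'\in B_{r/16}(x')$ the number $h(z')$ is the minimum of $u(z',z_n)$ over $|z_n-x_n|\le r/16$. So \eqref{e:trunc} and \eqref{e:thin} give \eqref{e:aa} with $c_0=1/32$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Take a point of $\Sigma_u$ as the origin. We show that either $0\in W_u$, or for some $r>0$
\begin{equation}\label{e:small}
\Sigma_u\cap B_r\text{ is $(n-2)$-rectifiable and }\ \cN(\Sigma_u\cap B_r,t)\le Ct^{2-n}\quad(0<t\le1).
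\end{equation}
If $D^2p_0$ has rank at least two, \eqref{e:small} follows from Proposition \ref{p:quad}. Otherwise we may assume $p_0=x_n^2$, and there are two cases.

Suppose $h$ is not flat at $0$. By Lemma \ref{l:h}, Proposition \ref{p:zero} applies to $h$ with $d=n-1$. Near the origin $\Sigma_u$ is a Lipschitz graph over $Z$, so \eqref{e:small} holds.

Suppose $h$ is flat at $0$. By Theorem \ref{t:uc}, $h\equiv0$ near $0$. So $u\ge0$ near the origin, and $u$ is analytic there by \eqref{e:rep}. Locally $\Gamma_u$ is the graph of $g$, which equals $\{\partial_nu=0\}$. Since $\partial_{nn}u\ge1$, we have $0\in W_u$.

The set $W_u$ is open in $\Gamma_u$ by definition. A ball in which \eqref{e:small} holds contains no piece of a hypersurface of singular points, so it misses $W_u$. Hence $W_u$ is also closed. The claims about $\Sigma_u^*$ now follow from \eqref{e:small} by covering.

Near points of $\Gamma_u\setminus\Sigma_u$ the set $\Gamma_u$ is a $C^1$ hypersurface. Near a point of $\Sigma_u$ the function $u$ is almost analytic along $\Gamma_u$ by Lemma \ref{l:trunc}, and it is not flat at that point. So Proposition \ref{p:zero} with $d=n$ gives the bound for $\Gamma_u$. For \eqref{e:p} the sets $\Gamma_u$ and $W_u$ are compact, which gives the last assertions.
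\end{proof}

In two dimensions, the physical case, we obtain the full local picture.

\begin{corollary}\label{c:plane}
Let $n=2$ and let $U$ be a monotone solution. Then $\Sigma_u^*$ is locally finite. Near each of its points, $\Gamma_u$ consists of that point and of zero, two or four arcs ending there. For a solution of \eqref{e:p} the set $S_u$ is finite, and $\{\psi>\gamma\}$ and $\{\psi<\gamma\}$ have finitely many components.
\end{corollary}

\begin{proof}
Let $0\in\Sigma_u^*$. Then $h(x_1)=cx_1^k+o(|x_1|^k)$ with $c\ne0$. This is clear if $p'\neq0$. If $p'=0$, then $h$ is not flat by the proof above, and we use Proposition \ref{p:zero}(i). So $h$ has a strict sign on each side of $0$. By convexity in $x_2$, $u$ has no zeros over a side where $h>0$. Over a side where $h<0$ its zeros form two disjoint $C^1$ graphs that tend to the origin.

Thus every point of $\Gamma_u$ has a neighborhood that meets only finitely many components of $\Omega\setminus\Gamma_u$. If $\Gamma_u\ne\emptyset$, each component has a boundary point on $\Gamma_u$. The last claim follows by compactness.
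\end{proof}

\section{Examples}\label{s:ex}

We first show that Theorem \ref{t:main} is sharp for the Dirichlet problem itself.

\begin{theorem}\label{t:sharp}
Let $n\ge2$, $0<s<1$ and $\gamma>0$. Each of the following holds for a positive solution of \eqref{e:p}, with a suitable smooth bounded domain $\Omega$ and a suitable $\lambda>0$.
\begin{enumerate}
\item[(i)] $S_u$ contains an $(n-2)$-dimensional sphere, so $0<\cH^{n-2}(S_u)<\infty$.
\item[(ii)] $\Gamma_u$ has an isolated point, which lies in $\partial\{u>0\}\setminus\partial\{u<0\}$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{l:fixed}
Let $\Omega_0$ be a finite union of disjoint unit balls, invariant under a subgroup of $O(n)$. Let $P$ be a closed set at positive distance from $\Omega_0$. There is $\eps>0$ with the following property. If $\Omega\supset\Omega_0$ is an invariant smooth bounded domain that meets $P$, and $|\Omega\setminus\Omega_0|\le\eps$, then for some $\lambda>0$ problem \eqref{e:p} has a positive invariant solution with $\max_{P\cap\overline\Omega}\psi=\gamma$.
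\end{lemma}

\begin{proof}
Let $\phi$ be the same positive first Dirichlet eigenfunction on each ball, extended by zero, with $\int\phi=1$. The heat kernel increases with the domain, so $G\phi\ge c_1\phi$ with $c_1=\lambda_1(B_1)^{-s}$. For $M\ge1$ consider the nonempty closed convex set
\[
\mathcal C=\Big\{f\in C(\overline\Omega):f\text{ is invariant},\ 0\le f\le M,\ \int f\phi=1\Big\}.
\]
Fix $q>n/(2s)$. For $f\in\mathcal C$, $\sigma>0$ and $\eps\le1$,
\[
\|Gf\|_\infty^q\le C\|f\|_q^q\le CM^q\big(\eps+|\{0<\phi<\sigma\}|\big)+CM^{q-1}/\sigma ,
\]
with $C$ independent of $\Omega$. We fix $\sigma$ small and then $M$ large, so that $Gf\le c_1M/2$ for all small $\eps$.

On $P\cap\Omega$ and for $0<t_0\le t$ we have $e^{t\Delta}1\le e^{t_0\Delta}1\le Ct_0^{-n/2}(e^{-c/t_0}+\eps)$. Also $e^{t\Delta}1\le\min\{1,Ct^{-n/2}\}$. By dominated convergence, $\sup_{P\cap\Omega}G1\to0$ as $\eps\to0$, uniformly in $\Omega$. So for small $\eps$ and all $f\in\mathcal C$,
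\[
0<\gamma_f:=\max_{P\cap\overline\Omega}Gf\le c_1/2,\qquad \int(Gf-\gamma_f)_+\phi\ge c_1-\gamma_f\ge c_1/2 .
\]
Hence $f\mapsto(Gf-\gamma_f)_+/\int(Gf-\gamma_f)_+\phi$ is a continuous compact map of $\mathcal C$ into itself. By Schauder's theorem it has a fixed point $f$. We take $\psi=(\gamma/\gamma_f)Gf$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sharp}]
(i) Use the group $O(n-1)\times O(1)$, with $\Omega_0=B_1(2e_n)\cup B_1(-2e_n)$ and $P=\{x_n=0\}$. Let $\Omega$ be a thin, smooth, connected, invariant neighborhood of $\overline{\Omega_0}\cup\{|x'|=1/2,\ |x_n|\le2\}$ with $0\notin\Omega$. Among the points of $P$ where $\psi=\gamma$, choose $x_0$ farthest from the origin. The derivatives of $\psi$ along $P$ vanish at $x_0$ by maximality, and $\partial_n\psi(x_0)=0$ by symmetry. Moreover $\psi((1+t)x_0)<\gamma$ for small $t>0$. So $S_u$ contains $x_0$ and its whole orbit.

(ii) Use the group of signed permutations, with $\Omega_0=\bigcup B_1(\pm2e_i)$ and $P=\{0\}$. Let $\Omega$ be a thin, smooth, connected, invariant neighborhood of the union of $\overline{\Omega_0}$ and the segments $[-2e_i,2e_i]$. Then $u(0)=0$. By symmetry $\nabla u(0)=0$ and $p_0=c|x|^2$. Proposition \ref{p:quad} gives $c>0$, so $u>0$ in a punctured neighborhood of the origin.
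\end{proof}

We finish with three local examples.

\begin{proposition}\label{p:local}
Let $0<s<1$ and $\lambda>0$.
\begin{enumerate}
\item[(i)] For each polynomial $Q(x')$ and small $\eps\ge0$, the function $x_n^2+\eps Q^2$ is the trace of a monotone solution in $B_1\times[0,y_0)$, with $y_0$ independent of $Q$.
\item[(ii)] For $n=2$ and each $k\ge3$ there is a monotone solution near the origin with $u=x_2^2-x_1^k+O(|x|^{k+\alpha})$.
\item[(iii)] For each $n$ there is a solution, not monotone, for which $S_u$ contains a piece of a hyperplane.
\end{enumerate}
\end{proposition}

By (i) with $\eps=0$, the set $W_u$ can be nonempty. For $\eps>0$ and $Q\ne0$ we have $\Sigma_u^*=\{x_n=Q=0\}$. So $\cH^{n-2}(\Sigma_u^*)$ is unbounded among solutions arbitrarily close to a fixed one, and it cannot be estimated by the frequency as it can for local elliptic equations \cite{NV}. In (ii) the origin lies in $S_u$ although the blow-up $x_2^2$ is nonnegative. Part (iii) shows that monotonicity cannot be dropped from Theorem \ref{t:main}.

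\begin{proof}
For a polynomial $u_0$ put
\[
\mathcal Eu_0=\sum_{j\ge0}\big(a_jy^{2j}-\lambda b_jy^{2j+2s}\big)(-\Delta)^ju_0,
\]
where $a_0=1$, $b_0=1/(2s)$, $a_j=a_{j-1}/(4j(j-s))$ and $b_j=b_{j-1}/(4j(j+s))$. This finite sum is $a$-harmonic for $y>0$, and
\begin{equation}\label{e:E}
-y^a\partial_y\mathcal Eu_0=\lambda u_0+\frac{\Delta u_0}{1+a}\,y^{1+a}+O(y^2).
\end{equation}
This proves (i), since there $u_0\ge0$ and $\Delta u_0\ge1$ in $B_1$.

Now suppose $(u_0)_-\le|x|^k$, and let $F_v=((u_0+v)_+-u_0)1_{B_r}$. Then $|F_0|\le|x|^k$ and $|F_v-F_{\tilde v}|\le|v-\tilde v|$. By Lemma \ref{l:taylor}, for small $r$ the map $v\mapsto\lambda\mathcal R_kF_v(\cdot,0)$ is a contraction in the norm $\sup_{B_r}|v|/|x|^k$. If $v$ is its fixed point, then
\[
U=\mathcal Eu_0+\lambda\mathcal R_kF_v
\]
solves \eqref{e:ext} over $B_r$, and $u=u_0+O(|x|^{k+\alpha})$.

For (ii) take $u_0=x_2^2-x_1^k$. We must check monotonicity. The kernel
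\[
\mathcal P=-y^a\Phi_y=cy^{1+a}(|x|^2+y^2)^{-(n+1+a)/2}
\]
is positive and even in $x$, and has integral one. Since $F_v\ge-u_01_{B_r}$, Taylor's formula for $u_0$ gives $\mathcal P*F_v\ge-u_0-Cr^{2s}y^{1+a}$ in $B_{r/2}$. The polynomial subtracted in $\mathcal R_kF_v$ is even in $y$ and has coefficients $O(r^\alpha)$. So for small $r$, \eqref{e:E} gives
\[
-y^aU_y\ge\Big(\frac1{1+a}-Cr^\alpha\Big)y^{1+a}>0\quad\text{in }B_{r/2}\times(0,r).
\]

For (iii) take $n=1$, $u_0=x^3$ and $k=3$. Lemma \ref{l:taylor} and its proof remain valid, with $\Phi=c\log(x^2+y^2)$ when $s=1/2$. We obtain a solution with $u=x^3+o(|x|^3)$, so $0\in S_u$. We then extend it as a constant in the other $n-1$ variables.
\end{proof}

\begin{thebibliography}{99}

\bibitem{a13} M. Allen, \emph{Thin free boundary problems}, Ph.D. thesis, Purdue University, 2013.

\bibitem{A} M. Allen, \emph{A fractional free boundary problem related to a plasma problem}, arXiv:1507.06289. Our references are to the arXiv version.

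\bibitem{bb80} H. Berestycki and H. Br\'ezis, \emph{On a free boundary problem arising in plasma physics}, Nonlinear Anal. \textbf{4} (1980), 415--436.

\bibitem{Bers} L. Bers, \emph{Local behavior of solutions of general linear elliptic equations}, Comm. Pure Appl. Math. \textbf{8} (1955), 473--496.

\bibitem{CSS} L. Caffarelli, S. Salsa, and L. Silvestre, \emph{Regularity estimates for the solution and the free boundary of the obstacle problem for the fractional Laplacian}, Invent. Math. \textbf{171} (2008), 425--461.

\bibitem{cs07} L. Caffarelli and L. Silvestre, \emph{An extension problem related to the fractional Laplacian}, Comm. Partial Differential Equations \textbf{32} (2007), 1245--1260.

\bibitem{chan} H. Chan, M. d. M. Gonz\'alez, Y. Huang, E. Mainini, and B. Volzone, \emph{Uniqueness of entire ground states for the fractional plasma problem}, Calc. Var. Partial Differential Equations \textbf{59} (2020), Paper No. 195.

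\bibitem{DO} D. Danielli and R. Ognibene, \emph{On a weighted two-phase boundary obstacle problem}, arXiv:2106.13492.

\bibitem{D} E. M. Dyn'kin, \emph{The pseudoanalytic extension}, J. Anal. Math. \textbf{60} (1993), 45--70.

\bibitem{FSV} L. Ferreri, L. Spolaor, and B. Velichkov, \emph{On the boundary branching set of the one-phase problem}, arXiv:2407.15230.

\bibitem{H} L. H\"ormander, \emph{The analysis of linear partial differential operators I}, 2nd ed., Springer, 1990.

\bibitem{ks78} D. Kinderlehrer and J. Spruck, \emph{The shape and smoothness of stable plasma configurations}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{5} (1978), 131--148.

\bibitem{NV} A. Naber and D. Valtorta, \emph{Volume estimates on the critical sets of solutions to elliptic PDEs}, Comm. Pure Appl. Math. \textbf{70} (2017), 1835--1897.

\bibitem{STT} Y. Sire, S. Terracini, and G. Tortone, \emph{On the nodal set of solutions to degenerate or singular elliptic equations with an application to $s$-harmonic functions}, J. Math. Pures Appl. \textbf{143} (2020), 376--441.

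\bibitem{st10} P. R. Stinga and J. L. Torrea, \emph{Extension problem and Harnack's inequality for some fractional operators}, Comm. Partial Differential Equations \textbf{35} (2010), 2092--2122.

\bibitem{t75} R. Temam, \emph{A non-linear eigenvalue problem: the shape at equilibrium of a confined plasma}, Arch. Rational Mech. Anal. \textbf{60} (1975/76), 51--73.

\bibitem{t77} R. Temam, \emph{Remarks on a free boundary value problem arising in plasma physics}, Comm. Partial Differential Equations \textbf{2} (1977), 563--585.

\end{thebibliography}

\end{document}
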